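\documentclass[11pt]{amsart}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Mod}{\mathrm{Mod}}

\begin{document}

\title[A short proof of long factorizations]
{A short proof that boundary multitwists have arbitrarily long factorizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dalyan, Korkmaz and Pamuk showed that the boundary multitwist of a surface of
genus $g\geq 3$ with two boundary components has arbitrarily long
factorizations into positive Dehn twists about nonseparating curves, and that
the same is true in genus $2$ after multiplying by one more twist. We give a
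shorter proof, in which the required subword is found by crossing out letters
of the chain relation and making one substitution. The argument also yields a
product of only four positive Dehn twists with arbitrarily long positive
factorizations.
\end{abstract}

\maketitle

\section{Introduction}

Write $\Sigma_{g,n}$ for the compact connected oriented surface of genus $g$
whose boundary consists of $n\geq 1$ circles $\delta_1,\ldots,\delta_n$, and
$\Mod(\Sigma_{g,n})$ for its mapping class group relative to the boundary.
A \emph{positive word} is a product of right Dehn twists $t_c$ about
\emph{nonseparating} simple closed curves $c$, and its \emph{length} is the
number of factors. A positive word equal to $\Phi\in\Mod(\Sigma_{g,n})$ is a
\emph{positive factorization} of $\Phi$. Such factorizations describe
$4$-manifolds. Attaching to $\Sigma_{g,n}\times D^2$ one Lefschetz $2$-handle
along each twist curve gives a Stein filling of the contact $3$-manifold
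supported by the open book $(\Sigma_{g,n},\Phi)$; see \cite{AO,LP}. When $\Phi$
is the boundary multitwist $t_{\delta_1}\cdots t_{\delta_n}$, one also gets a
Lefschetz fibration over $S^2$ with $n$ disjoint sections of square $-1$ and
one singular fiber for each factor.

This leads to a question of Smith, recorded by Auroux~\cite{Auroux}:
\emph{For fixed $g$ and $n$, are the lengths of the positive factorizations of
the boundary multitwist bounded?}

Baykur and Van Horn-Morris~\cite{BV} gave the first negative answer, for
$n\leq 2$ and $g\geq 11$, and sketched an extension to $g\geq 8$. Dalyan,
Korkmaz and Pamuk~\cite{DKP} lowered the genus to $3$. Later, Baykur, Monden
and Van Horn-Morris~\cite{BMV} showed that the lengths are unbounded exactly
when $n\leq 2g-4$.

Our purpose is to give a simpler proof of the main theorem of~\cite{DKP}. The
lengths below are the ones obtained there.

\begin{mainthm}[Dalyan--Korkmaz--Pamuk]
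For every integer $m\geq 0$, the following hold in $\Mod(\Sigma_{g,2})$.
\begin{itemize}
\item[(i)] If $g=2$ and $a$ is any nonseparating simple closed curve, then
$t_{\delta_1}t_{\delta_2}t_a$ has a positive factorization of length $21+10m$.
\item[(ii)] If $g\geq 3$, then $t_{\delta_1}t_{\delta_2}$ has a positive
factorization of length $(2g+1)(2g+2)-10+10m$.
\end{itemize}
In particular, these elements have arbitrarily long positive factorizations.
\end{mainthm}

The shortest earlier proof that we know is that of~\cite{DKP}, which is also
presented in \cite[Section~3.1]{BMV}. It rests on a word of twelve twists that
carries one pair of curves to another. One has to compute this action and then
produce the word inside the chain relation, using braid group identities for
powers of $t_1\cdots t_k$ and a cyclic rearrangement. We avoid both steps. In
place of that word we use two short ones, each of which has to move only one
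curve, and we work with the \emph{middle} three curves of a chain of five.
With these choices the letters we need already stand in the right order.

\begin{remark}
Several ideas are borrowed. Taking powers of the two-holed torus relation to
get long positive words is due to Baykur, Korkmaz and Monden~\cite{BKM}.
Absorbing the resulting negative twists into conjugates of positive words is
the method of \cite{BV} and~\cite{DKP}. The four-letter word that exchanges
two disjoint curves, the plan of looking for a subword, and the deduction of
(ii) from (i) all appear in~\cite{DKP}. The products $t_1t_x$ and $t_5t_y$
below are the swap maps of~\cite{BV} for a pair of annuli. Our contribution is
the choice of words in Proposition~\ref{prop:long} and the way they are found
in~\eqref{eq:cross}.
\end{remark}

The argument shows that a product of just four positive twists can have
arbitrarily long positive factorizations (Corollary~\ref{cor:four}). This has
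the following consequence.

\begin{corollary}\label{cor:stein}
There is a closed contact $3$-manifold with Stein fillings $X_m$, $m\geq 0$,
such that $\chi(X_m)=1+10m$ and $X_0$ is a rational homology ball.
\end{corollary}

Section~2 constructs a short word with long factorizations. The Main Theorem
and Corollary~\ref{cor:stein} are proved in Section~3, and Section~4 poses a
question.

\section{Preliminary Results}

Curves are simple and closed, equalities of curves and of maps hold up to
isotopy, and products act from right to left. We use the following standard
facts; see \cite[Chapter~3]{FM}. If $a$ and $b$ are disjoint, then $t_a(b)=b$
and $t_at_b=t_bt_a$. Moreover,
\begin{align}
f\,t_a&=t_{f(a)}\,f &&\text{for every mapping class $f$,}\label{eq:conj}\\
t_at_b(a)&=b &&\text{if $a$ and $b$ cross exactly once.}\label{eq:braid}
\end{align}
By~\eqref{eq:conj}, a conjugate of a positive word equals a positive word of
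the same length. Recall also that a curve is nonseparating if and only if some
curve crosses it exactly once. Hence a nonseparating curve in a subsurface is
nonseparating in the whole surface.

A \emph{chain} is a sequence of curves $c_1,\ldots,c_k$ in which consecutive
curves cross exactly once and all other pairs are disjoint. We abbreviate
$t_{c_i}$ to $t_i$. The first of our two general lemmas is the classical chain
relation \cite[Proposition~4.12]{FM}, and the second is the usual Hurwitz move.

\begin{lemma}\label{lem:chain}
A regular neighborhood of a chain $c_1,\ldots,c_{2h+1}$ has genus $h$ and two
boundary curves $b$ and $b'$, and $(t_1t_2\cdots t_{2h+1})^{2h+2}=t_bt_{b'}$.
\end{lemma}

\begin{lemma}\label{lem:cross}
If $W'$ is obtained from a positive word $W$ by crossing out $k$ letters, then
$W=D_kW'$ for some positive word $D_k$ of length $k$.
\end{lemma}

\begin{proof}
Apply $U\,t_c\,V=t_{U(c)}\,UV$ to each crossed-out letter in turn.
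\end{proof}

Regard $\Sigma_{2,2}$ as a regular neighborhood of a chain $c_1,\ldots,c_5$.
Let $d$ and $e$ be the boundary curves of a thin regular neighborhood $N$ of
$c_2\cup c_3\cup c_4$, as in Figure~\ref{fig:surface}. The curves $c_2$ and
$c_4$ cut $N$ into two pairs of pants, one containing $d$ and the other $e$.
Each of $c_1$ and $c_5$ meets $N$ in a single arc, which crosses $c_2\cup c_4$
once and so runs from $d$ to $e$. Thus $c_1$ and $c_5$ each cross $d$ once and
$e$ once. In particular, $d$ and $e$ are nonseparating.

\begin{figure}[hbt]
\centering
\begin{tikzpicture}[scale=0.85]
\foreach \s in {1,-1}{
 \begin{scope}[xscale=\s]
  \draw[thick] (0.5,2.1) .. controls (0.5,1.5) and (4.2,2.2) .. (4.2,0)
     .. controls (4.2,-2.2) and (0.5,-1.5) .. (0.5,-2.1);
  \draw[thick] (1.5,0) circle (0.4);
  \draw[blue] (1.5,0) circle (0.7);
  \draw[blue] (1.9,0) .. controls (2.3,-0.3) and (3.8,-0.3) .. (4.2,0);
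  \draw[blue,dashed] (1.9,0) .. controls (2.3,0.3) and (3.8,0.3) .. (4.2,0);
 \end{scope}}
\draw[blue] (-1.1,0) .. controls (-0.7,-0.3) and (0.7,-0.3) .. (1.1,0);
\draw[blue,dashed] (-1.1,0) .. controls (-0.7,0.3) and (0.7,0.3) .. (1.1,0);
\draw[thick] (0,2.1) ellipse (0.5 and 0.12);
\draw[thick] (0,-2.1) ellipse (0.5 and 0.12);
\draw[red] (0,0) ellipse (3.2 and 1.15);
\node at (-3.6,-0.48) {$c_1$};
\node at (-0.75,0.68) {$c_2$};
\node at (0,-0.5) {$c_3$};
\node at (0.75,0.68) {$c_4$};
\node at (3.6,-0.48) {$c_5$};
\node at (0,1.4) {$d$};
\node at (0.95,2.25) {$\delta_1$};
\node at (0.95,-2.25) {$\delta_2$};
\end{tikzpicture}
\caption{The surface $\Sigma_{2,2}$. The curve $d$ lies on the front, and $e$
lies directly behind it on the back.}
\label{fig:surface}
\end{figure}

Put $y=t_et_4(c_5)$, and define the positive words
\[
A=t_1t_2t_dt_1,\qquad B=t_5t_y .
\]

\begin{lemma}\label{lem:move}
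We have $A(d)=c_2$ and $B(c_4)=e$.
\end{lemma}

\begin{proof}
By~\eqref{eq:braid}, $A(d)=t_1t_2(c_1)=c_2$. Next,
$B=t_5t_et_4t_5(t_et_4)^{-1}$ and $t_et_4$ fixes $c_4$, so \eqref{eq:braid}
gives $B(c_4)=t_5t_e(c_5)=e$.
\end{proof}

\begin{proposition}\label{prop:long}
For every $m\geq 0$, the element $AB$ has a positive factorization of length
$6+10m$.
\end{proposition}

\begin{proof}
Let $T$ be the word $(t_2t_3t_4)^4$ without its first and last letters. It is
positive of length $10$, and $t_2Tt_4=t_dt_e$ by Lemma~\ref{lem:chain}. The
curves $c_2,c_4,d,e$ are pairwise disjoint, so $t_2^mT^mt_4^m=t_d^mt_e^m$.
By Lemma~\ref{lem:move} and~\eqref{eq:conj}, we have $At_d^{-m}=t_2^{-m}A$ and
$t_e^{-m}B=Bt_4^{-m}$. Therefore
\begin{equation}\label{eq:long}
AB=A\,\bigl(t_d^{-m}\,t_2^mT^mt_4^m\,t_e^{-m}\bigr)\,B
  =\bigl(t_2^{-m}At_2^m\bigr)\;T^m\;\bigl(t_4^mBt_4^{-m}\bigr).
\end{equation}
The three factors on the right equal positive words of lengths $4$, $10m$
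and~$2$.
\end{proof}

The next corollary is not needed for the Main Theorem.

\begin{corollary}\label{cor:four}
Let $x=t_2t_d(c_1)$. For every $m\geq 0$, the element $\psi=t_1t_xt_5t_y$ has a
positive factorization of length $4+10m$.
\end{corollary}

\begin{proof}
The element $t_1t_x=A(t_2t_d)^{-1}$ also takes $d$ to $c_2$, so it may replace
$A$ in~\eqref{eq:long}.
\end{proof}

\section{Surfaces with two boundary components}

We find the first five letters of $AB$ in the boundary multitwist of
$\Sigma_{2,2}$. The extra twist in part~(i) supplies the sixth.

\subsection{Proof of the Main Theorem}
Let $g=2$. Lemma~\ref{lem:chain} gives
$t_{\delta_1}t_{\delta_2}=(t_1t_2t_3t_4t_5)^6$. In the following computation we
keep the underlined letters and cross out the others by
Lemma~\ref{lem:cross}:
\begin{equation}\label{eq:cross}
\begin{aligned}
t_{\delta_1}t_{\delta_2}
 &=(\underline{t_1t_2}\,t_3t_4t_5)\,(t_1\,\underline{t_2t_3t_4}\,t_5)^4\,
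   (\underline{t_1}\,t_2t_3t_4\,\underline{t_5})\\
 &=D_{14}\;t_1t_2\,(t_2t_3t_4)^4\,t_1t_5\\
 &=D_{14}\;\underline{t_1t_2t_d}\,t_e\,\underline{t_1t_5}\\
 &=D_{15}\;A\,t_5 .
\end{aligned}
\end{equation}
Hence $t_{\delta_1}t_{\delta_2}t_y=D_{15}\,AB$, which has a positive
factorization of length $21+10m$ by Proposition~\ref{prop:long}. Since $y$ and
$a$ are nonseparating, some $f\in\Mod(\Sigma_{2,2})$ takes $y$ to $a$
\cite[Section~1.3]{FM}. Conjugation by $f$ turns
$t_{\delta_1}t_{\delta_2}t_y$ into $t_{\delta_1}t_{\delta_2}t_a$, and (i)
follows.

Now let $g\geq 3$, and regard $\Sigma_{g,2}$ as a regular neighborhood of a
chain $c_1,\ldots,c_{2g+1}$. The word $(t_1\cdots t_{2g+1})^{2g+2}$ has more
than six blocks. Keeping $t_1\cdots t_5$ in each of the first six and $t_1$ in
the seventh, we get from Lemmas~\ref{lem:chain} and~\ref{lem:cross}
\[
t_{\delta_1}t_{\delta_2}=D_k\,(t_1t_2t_3t_4t_5)^6\,t_1,
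\qquad k=(2g+1)(2g+2)-31 .
\]
A regular neighborhood of $c_1\cup\cdots\cup c_5$ is a copy of $\Sigma_{2,2}$
with boundary multitwist $(t_1t_2t_3t_4t_5)^6$. Part~(i), applied there with
$a=c_1$, writes $(t_1t_2t_3t_4t_5)^6t_1$ as a positive word of length $21+10m$.
The total length is $k+21+10m$, as claimed in~(ii). \qed

\begin{remark}
The twist $t_a$ in (i) cannot be omitted. In genus $2$, a positive
factorization of the boundary multitwist has length at most $40$; see
\cite{Smith} and \cite[Theorem~A]{BMV}.
\end{remark}

\subsection{Proof of Corollary~\ref{cor:stein}}
Cap $\delta_2$ with a disk and view $\psi$ in $\Mod(\Sigma_{2,1})$. The
factorizations of Corollary~\ref{cor:four} give Stein fillings $X_m$ of the
contact manifold supported by $(\Sigma_{2,1},\psi)$, with
$\chi(X_m)=-3+(4+10m)$.

The group $H_1(\Sigma_{2,1})$ has basis $[c_1],[c_2],[c_4],[c_5]$, and
$H_1(X_0)$ is its quotient by $[c_1],[x],[c_5],[y]$. Orient the curves so that
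$[d]=[e]$ and
\[
c_1\cdot d=c_5\cdot d=c_1\cdot c_2=c_5\cdot c_4=1 .
\]
Since $d$ misses $c_2$ and $c_4$, we have $[d]=[c_2]+[c_4]$, and so
\[
[x]=[c_1]\pm\bigl(2[c_2]+[c_4]\bigr),\qquad
[y]=[c_5]\pm\bigl([c_2]+2[c_4]\bigr).
\]
Thus $H_1(X_0)\cong\mathbb{Z}/3$. As $\chi(X_0)=1$ and $X_0$ has no handles of
index greater than $2$, it is a rational homology ball. \qed

\section{A question}

We do not know whether the number four in Corollary~\ref{cor:four} is the
least possible.

\begin{question}
Can a positive word of length two or three in $\Mod(\Sigma_{g,n})$, $n\geq 1$,
have arbitrarily long positive factorizations?
\end{question}

By \cite[Section~2.1]{BMV}, such an example would need $g\geq 2$, and a
positive word of length one has no positive factorization other than itself.

\end{document}
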